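\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\AKh}{\mathrm{AKh}}
\newcommand{\AHI}{\mathrm{AHI}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\cube}[1]{[\![#1]\!]}

\begin{document}

\title{Twisting, Khovanov homology and the crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting a knot $K$ along a disjoint unknot gives a family of knots $\{K_n\}_{n\in\Z}$. Baker and Motegi conjectured that the crossing number of $K_n$ grows like $\eta(\eta-1)|n|$, where $\eta$ is the wrapping number. We prove that the crossing number grows linearly in every family with $\eta\geq2$. We prove the conjectured rate, with an explicit bounded error, whenever the twisting disk minimizes the Thurston norm, and in particular whenever $\eta\leq 3$. More generally, the conjecture holds whenever annular Khovanov homology detects $\eta$. The main tool is a stabilization theorem for the extremal Khovanov homology of $K_n$, modelled on Azarpendar's theorem for knot Floer homology.
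\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introducing the crossing number problem}

Let $c\subset S^3$ be an unknot and let $K$ be an oriented knot in the solid torus $V=S^3\setminus N(c)$. Write $K_n$ for the knot that $K$ becomes after $(-\frac1n)$-surgery on $c$. To draw $K_n$, one puts $n$ right-handed full twists into the strands of $K$ that run through a meridian disk of $V$. The sequence $\{K_n\}_{n\in\Z}$ is a \emph{twist family}.

The \emph{winding number} of the family is $\omega=|\mathrm{lk}(K,c)|$. Its \emph{wrapping number} $\eta$ is the least number of points in which $K$ meets a meridian disk. We have $\omega\leq\eta$ and $\omega\equiv\eta \pmod 2$, and the family is \emph{coherent} if $\omega=\eta$. When $\eta\leq1$ all the $K_n$ are isotopic, so \emph{we assume throughout that $\eta\geq2$}.

A full twist on $\eta$ strands has $\eta(\eta-1)$ crossings, which bounds the growth of the crossing number $\cro(K_n)$ from above. Lower bounds are harder. A theorem of Kouno, Motegi and Shibuya \cite{KMS} implies that $\cro(K_n)\to\infty$, but gives no rate. Baker and Motegi point out that the growth could a priori be very slow, and they conjecture that the obvious diagrams are asymptotically optimal.

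\begin{conj}[Baker--Motegi \cite{BM24}]\label{Conj}
In every twist family, $\cro(K_n)/|n|\to\eta(\eta-1)$ as $|n|\to\infty$.
\end{conj}

They prove this for coherent families, and for $\eta=2$ under an additional hypothesis. Their general lower bound comes from the Seifert genus. Let $\Delta$ be a meridian disk meeting $K$ in $\eta$ points, let $\hat\Delta$ be the corresponding planar surface in the exterior of $K\cup c$, and let $x$ be the Thurston norm. By work of Baker and Taylor \cite{BT}, $2g(K_n)$ grows at the rate $\omega\cdot x([\hat\Delta])$. This is less than $\eta(\eta-1)$ for every non-coherent family, and it is zero when $\omega=0$. To our knowledge, no linear lower bound valid for all twist families was known.

Azarpendar \cite{Aza} recently studied the knot Floer homology of twist families with $\omega\neq0$. Among other things, he showed that the extremal groups stabilize up to an explicit shift of gradings. He separates the chain complex into data that do not depend on $n$ and a part that records only the twisting. Gradings are then linear in $n$, so pieces with different slopes drift apart, and the extremal homology is computed from a fixed finite amount of data.

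We borrow this mechanism, and use the speed at which the extremal group moves to count crossings. The knot Floer gradings of twist knots stay bounded while their crossing numbers grow, so we carry out the argument in Khovanov homology.

\subsection{Summary of the main results}

Identify $V$ with $\Ann\times[-1,1]$, where $\Ann\subset\R^2$ is a round annulus, so that $\Delta$ lies over a radial arc. Fix a diagram $D\subset\Ann$ of $K$ that crosses this arc $\eta$ times, and let $N$ be its number of crossings. A \emph{meridional surface} is a connected, oriented, properly embedded surface $S\subset V$ whose boundary is a meridian of $V$. Put
\[
\theta=\min\{\,2g(S)+|S\cap K| \ : \ S\text{ a meridional surface transverse to }K\,\}.
\]
Our first result settles the question of linear growth.

\begin{theo}\label{Theorem:linear}
Let $\{K_n\}$ be a twist family with $\eta\geq2$. Then $\theta\geq2$, and for all $|n|>N/2$,
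\[
\theta(\theta-1)\,|n|-2N-2\ \leq\ \cro(K_n)\ \leq\ \eta(\eta-1)\,|n|+N.
\]
\end{theo}

We have $\theta\geq x([\hat\Delta])+1$, and $\theta\geq\omega+2$ if the family is not coherent (Proposition~\ref{Prop:kappa}). So the lower rate exceeds the rate given by the genus in every non-coherent family.

The proof gives more. Let $\AKh^{i,j,k}(K)$ be the annular Khovanov homology of $K\subset V$ over $\F=\F_2$, where $k$ is the annular grading, and put
\[
\kappa=\max\{\,|k| \ :\ \AKh^{*,*,k}(K)\neq0\,\}.
\]
We will see that $\theta\leq\kappa\leq\eta$.

\begin{theo}\label{Theorem:conjecture}
Let $\{K_n\}$ be a twist family with $\eta\geq2$. For all $|n|>N/2$,
\[
\cro(K_n)\ \geq\ \kappa(\kappa-1)\,|n|-2N-2.
\]
In particular, if $\kappa=\eta$ then $\cro(K_n)=\eta(\eta-1)|n|+O(1)$, and Conjecture~\ref{Conj} holds for the family. We have $\kappa=\eta$ in each of the following cases:
\begin{enumerate}
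\item $\hat\Delta$ minimizes the Thurston norm, that is, $x([\hat\Delta])=\eta-1$;
\item $\eta\leq\omega+2$, which is automatic if $\eta\leq3$;
\item the all-$0$ or the all-$1$ resolution of $D$ has $\eta$ essential circles, and every crossing joins two different circles of that resolution.
\end{enumerate}
\end{theo}

Case (2) already contains both cases treated in \cite{BM24}, and it removes the extra hypothesis for $\eta=2$.

We do not prove Conjecture~\ref{Conj} in full. Theorem~\ref{Theorem:conjecture} reduces it to the equality $\kappa=\eta$, which is the categorified form of the wrapping conjecture of Hoste and Przytycki \cite{HP}. See \cite{Mar,DZ} for further cases in which this equality is known.

Both theorems rest on the following Khovanov counterpart of \cite[Theorem~1.2]{Aza}. Set
\begin{equation}\label{Eq:slopes}
\alpha=\frac{\omega^2-\kappa^2}{2},\qquad \beta=3\alpha+\kappa(\kappa-1),
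\end{equation}
and let $i_0$ be the least integer with $\AKh^{i_0,*,-\kappa}(K)\neq0$. That $i_0$ exists is part of Proposition~\ref{Prop:minimal}.

\begin{theo}\label{Theorem:extremal}
Let $\{K_n\}$ be a twist family with $\eta\geq2$. There is a graded vector space $H=\bigoplus_j H^j$, independent of $n$, such that for all $n>N/2$,
\[
\Kh^{i,*}(K_n)=0\ \text{ for } i<i_0+\alpha n,
\qquad
\Kh^{\,i_0+\alpha n,\ j+\beta n}(K_n)\cong H^j\ \text{ for all } j.
\]
Moreover, $H^j\neq0$ whenever $\AKh^{i_0,j,-\kappa}(K)\neq0$.
\end{theo}

Stabilization of Khovanov homology under twisting is a familiar phenomenon \cite{Roz,Lee}. Infinite twisting converges to a categorified Jones--Wenzl projector, which sees the annular degree $\eta$. For our purposes we need a limit that is nonzero for every family, together with its exact rate of motion, even when the part in degree $\eta$ might vanish. Theorem~\ref{Theorem:extremal} provides this.

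Positive and negative crossings can be counted separately. Let $\cro_+(J)$ and $\cro_-(J)$ be the least numbers of positive and of negative crossings among all diagrams of a knot $J$.

\begin{theo}\label{Theorem:signed}
Let $\{K_n\}$ be a twist family with $\eta\geq2$. For all $n>N/2$,
\[
\cro_-(K_n)\geq\frac{\kappa^2-\omega^2}{2}\,n-N,
\qquad
\cro_+(K_n)\geq\Big(\frac{\kappa^2+\omega^2}{2}-\kappa\Big)n-2N-2.
\]
If $\kappa=\eta$, both bounds are sharp up to an error independent of $n$.
\end{theo}

\begin{coro}\label{Coro}
Let $\{K_n\}$ be a twist family with $\eta\geq2$.
\begin{enumerate}
\item The family is coherent if and only if $\cro_-(K_n)$ stays bounded as $n\to+\infty$.
\item The bigraded groups $\Kh(K_n)$ with $n>N/2$ are pairwise non-isomorphic, and so are those with $n<-N/2$.
\end{enumerate}
\end{coro}

Part (2) gives an effective version of the finiteness theorem of \cite{KMS}. For related results on twisting two strands, see \cite{Wan,KLMWZ}.

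\subsection{Organization of the paper}

Section~\ref{Section:background} recalls Khovanov homology and Bar-Natan's category $\B$ of the annulus. Section~\ref{Section:instanton} deduces $\kappa\geq\theta$ from theorems of Xie and Xie--Zhang. This is the only place where gauge theory enters.

Section~\ref{Section:complex} separates the Khovanov complex of $K_n$ into two ingredients. One is the cube of resolutions $\cube D$, a complex over $\B$ that does not depend on $n$. The other is a functor $F_n$ that records only the twisting. These play the roles of the type A module of the pattern and the type D structure of the twisted solid torus in \cite{Aza}. We then replace $\cube D$ by a minimal model, in which at most $\kappa$ essential circles appear.

In Section~\ref{Section:stabilization} we observe that $F_n$ pushes $k$ essential circles down in homological degree by about $nk^2/2$. For large $n$ the terms with $\kappa$ circles therefore separate from all the others, and Theorem~\ref{Theorem:extremal} follows.

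Section~\ref{Section:crossing} compares the resulting class with an arbitrary diagram of $K_n$. Its homological grading $i$ forces negative crossings, and its diagonal grading $j-2i$ forces positive ones. The total is essentially $j-3i$, which grows at the rate $\beta-3\alpha=\kappa(\kappa-1)$.

\subsection{Future work}

The first case of Conjecture~\ref{Conj} not covered here has $\eta=4$ and $\omega=0$, with $c$ bounding a genus one surface disjoint from $K$. The spectral sequence of Grigsby and Wehrli \cite{GW} may help, since passing to the double branched cover makes genus more expensive relative to intersections with $K$.

When $\kappa=\eta$, we show that $\cro(K_n)-\eta(\eta-1)n$ is bounded for $n\geq0$. We do not know whether it is eventually constant.

\section{Background}\label{Section:background}

\subsection{Khovanov homology and cobordism maps}

Coefficients lie in $\F$ unless stated otherwise, and $q^a$ raises the quantum grading by $a$. Let $A=\F[X]/(X^2)$, with $\deg 1=1$, $\deg X=-1$, and counit $\varepsilon(1)=0$, $\varepsilon(X)=1$.

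Let $E$ be an oriented link diagram with $e_+$ positive and $e_-$ negative crossings. A state $v$ assigns $0$ or $1$ to each crossing, where the $0$-resolution of a positive crossing is the oriented one. Write $E_v$ for the resolution and $|v|$ for the number of $1$'s. A generator of the Khovanov complex \cite{Kho} is a state together with a labelling $y$ of the circles of $E_v$ by $1$ and $X$. Its gradings are
\begin{equation}\label{Eq:gradings}
i=|v|-e_-,\qquad j=\deg y+|v|+e_+-2e_-.
\end{equation}
Mirroring a link dualizes its homology and negates both gradings.

\begin{theo}[{\cite{Jac,BN05}; see also \cite{LZ}}]\label{Theorem:functor}
An oriented link cobordism $\Sigma\subset\R^3\times[0,1]$ carrying $d$ dots induces a map on Khovanov homology of bidegree $(0,\chi(\Sigma)-2d)$. The map depends only on the isotopy class of $\Sigma$ rel boundary and on the number of dots on each component, and it is compatible with composition. Births, deaths, planar saddles and dots act on the Khovanov complex by the unit, the counit, the multiplication or comultiplication, and multiplication by $X$.
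\end{theo}

\subsection{The annular category}

The objects of Bar-Natan's category $\B$ \cite{BN05} are finite formal direct sums of symbols $q^a\Gamma$, where $\Gamma$ is a closed $1$-manifold in the interior of $\Ann$. A morphism $q^a\Gamma\to q^b\Gamma'$ is an $\F$-linear combination of dotted cobordisms $\Sigma\subset\Ann\times[0,1]$ with $\chi(\Sigma)-2d=a-b$. Cobordisms are taken modulo isotopy and the following relations.
\begin{itemize}
\item A sphere bounding an empty ball equals $0$ with no dot, and $1$ with one dot.
\item Two dots on one component give $0$.
\item A surface with a compressing disk equals the sum of the two surfaces obtained by compressing it and putting a dot on one of the two new disks.
\end{itemize}

Let $O_k$ denote $k$ concentric essential circles. We use two standard facts.

\begin{lemm}[\cite{BN07,AF,Rus}]\label{Lemma:span}
\
\begin{enumerate}
\item If $\Gamma$ has $k$ essential circles, it is isomorphic in $\B$ to a direct sum of shifts of $O_k$.
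\item Morphisms between shifts of $O_k$ and $O_l$ are spanned by the surfaces $\tau\times S^1$, with at most one dot on each component. Here $\tau$ is a crossingless $(k,l)$-tangle without closed components.
\end{enumerate}
\end{lemm}

Part (1) is delooping. For (2), one compresses as far as possible and removes spheres, which leaves boundary-parallel annuli.

Let $X_r$ be the identity cobordism of $O_k$ with a dot on its $r$-th component. A crossingless $(k,k)$-tangle other than the identity has fewer than $k$ through-strands. Hence every morphism $f:q^aO_k\to q^bO_k$ can be written as
\begin{equation}\label{Eq:poly}
f=P(X_1,\dots,X_k)+f'.
\end{equation}
Here $P$ is a homogeneous polynomial, whose constant term vanishes unless $a=b$. The morphism $f'$ factors through a direct sum of shifts of objects $O_l$ with $l<k$ and $l\equiv k \pmod 2$.

Let $N_+$ and $N_-$ be the numbers of positive and negative crossings of $D$. The cube of resolutions of $D$ is the complex $\cube D$ over $\B$ with
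\[
\cube D^a=\bigoplus_{|v|=a+N_-}q^{|v|+N_+-2N_-}D_v,
\]
whose differential is the sum of the saddles. It vanishes unless $-N_-\leq a\leq N_+$. The number of essential circles in each $D_v$ is at most $\eta$ and has the parity of $\eta$.

\subsection{Annular Khovanov homology}

Give a labelling of $\Gamma\subset\Ann$ the \emph{annular grading} $k$, equal to the number of essential circles labelled $1$ minus the number labelled $X$. The maps that $A$ assigns to cobordisms do not increase $k$. Keeping the part that preserves $k$ gives additive functors $W_k$ from $\B$ to graded vector spaces, and
\[
\AKh^{i,*,k}(K)=H^i\big(W_k\cube D\big)
\]
is an invariant of $K\subset V$ \cite{APS,Rob}. We will use the following immediate properties:
\begin{equation}\label{Eq:W}
W_{\pm k}(O_l)=0\ \text{ for } 0\leq l<k,\qquad W_{\pm k}(O_k)=q^{\pm k}\F,\qquad W_{\pm k}(X_r)=0.
\end{equation}

Let $\overline K$ be the knot in $V$ obtained by switching all crossings of $D$. Its annular complex is dual to that of $K$, with all gradings negated. Thus $K$ and $\overline K$ have the same $\kappa$, and clearly also the same $\omega$, $\eta$, $\theta$ and $N$. Note that $K_{-n}$ is the mirror of $(\overline K)_n$.

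\section{Using annular instanton homology}\label{Section:instanton}

Xie \cite{Xie} defined the annular instanton homology $\AHI(L)$ of a link $L\subset V$. It is a complex vector space with an integer grading.

\begin{theo}\label{Theorem:XZ}
\
\begin{enumerate}
\item \textup{(Xie \cite{Xie})} There is a spectral sequence from the annular Khovanov homology of the mirror of $L$, with complex coefficients, to $\AHI(L)$. It respects the annular grading on the former and the grading on the latter.
\item \textup{(Xie--Zhang \cite{XZ})} Let $t$ be the minimum of $2g(S)+|S\cap L|$ over meridional surfaces $S$ transverse to $L$. Then $\AHI(L)$ is nonzero in gradings $\pm t$.
\end{enumerate}
\end{theo}

\begin{prop}\label{Prop:kappa}
We have $\kappa\equiv\eta\pmod 2$ and
\[
2\leq\min(\eta,\omega+2)\leq\theta\leq\kappa\leq\eta,\qquad x([\hat\Delta])+1\leq\theta.
\]
In each of the three cases listed in Theorem~\ref{Theorem:conjecture}, $\kappa=\eta$.
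\end{prop}

\begin{proof}
The parity statement and the bound $\kappa\leq\eta$ already hold at the chain level. Theorem~\ref{Theorem:XZ}, applied to $\overline K$, shows that $\AKh(K;\mathbb C)$ is nonzero in annular gradings $\pm\theta$. By universal coefficients the same is true over $\F$, so $\theta\leq\kappa$.

A meridional surface of genus zero is a meridian disk, so it meets $K$ at least $\eta$ times. Any meridional surface meets $K$ at least $\omega$ times. Hence $\theta\geq\min(\eta,\omega+2)\geq2$.

Now let $S$ realize $\theta$. Its intersection with the exterior of $K\cup c$ is connected and has Euler characteristic $1-\theta<0$. Suitably oriented, it is homologous to $\hat\Delta$, because the two surfaces have the same intersection numbers with the meridians of $K$ and $c$. So $x([\hat\Delta])\leq\theta-1$.

Cases (1) and (2) follow from these inequalities. In case (3), after mirroring if necessary, the hypothesis concerns the all-$0$ resolution. Label all of its circles $X$. Every edge leaving this state is a merge, so this generator is a cycle. It lies in the lowest homological degree of the complex, so it is not a boundary. Its annular grading is $-\eta$.
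\end{proof}

\section{Properties of the twisted complex}\label{Section:complex}

From now until the end of Section~\ref{Section:stabilization}, we assume $n\geq1$. Let $\epsilon\in\{0,1\}$ be the parity of $\eta$. We consider only objects $O_k$ with $k\equiv\epsilon\pmod 2$.

\subsection{The twisting functor}

Choose a thin sector of $\Ann$ around the radial arc under $\Delta$, which $D$ meets in $\eta$ parallel arcs. We call it the \emph{twist box}. Let $\phi_n:V\to V\subset\R^3$ be the diffeomorphism that performs $n$ right-handed meridional twists over the box, so that $K_n=\phi_n(K)$. Regard $\Ann$ as $\Ann\times\{0\}\subset V$.

Given a closed $1$-manifold $\Gamma\subset\Ann$, colour its complement as a checkerboard, with the outer boundary of $\Ann$ white. Orient $\Gamma$ as the boundary of the black region. The complement of a cobordism $\Sigma\subset\Ann\times[0,1]$ can be coloured in the same way, since every loop in $\Ann\times[0,1]$ is homotopic into the outer wall and so meets $\Sigma$ an even number of times. This orients $\Sigma$ compatibly with its two ends.

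\begin{defi}
With these orientations, put $F_n(q^a\Gamma)=q^a\Kh(\phi_n(\Gamma))$. Let $F_n(\Sigma)$ be the map induced by the cobordism $(\phi_n\times\mathrm{id})(\Sigma)\subset\R^3\times[0,1]$. Write $F_n^b$ for the part of $F_n$ in homological degree $b$.
\end{defi}

This is the cabling functor of a framed unknot; compare \cite{GLW,HRW}.

\begin{lemm}
Each $F_n^b$ is an additive functor from $\B$ to graded vector spaces.
\end{lemm}

\begin{proof}
By Theorem~\ref{Theorem:functor}, the maps preserve both gradings, respect composition and are isotopy invariant. It remains to check the local relations. Each of them takes place in a neighbourhood of a disk or a ball in the interior of $\Ann\times[0,1]$. An ambient isotopy rel boundary shrinks this neighbourhood to a small standard cylinder away from the twist box. The relations then become the identities
\[
\varepsilon(1)=0,\qquad \varepsilon(X)=1,\qquad X^2=0,\qquad y=\varepsilon(Xy)\,1+\varepsilon(y)\,X
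\]
in $A$.
\end{proof}

\subsection{General structure of the complex of $K_n$}

Let $D_n$ be the diagram of $K_n$ obtained by inserting $n$ full twists into the box. Suppose that $p$ of the strands in the box point one way and $p'$ the other, so that $p+p'=\eta$ and $|p-p'|=\omega$. Any two strands cross $2n$ times, and these crossings are negative exactly when the two strands point in opposite directions. The box therefore contains $\eta(\eta-1)n$ crossings, of which
\begin{equation}\label{Eq:negative}
2npp'=\frac{\eta^2-\omega^2}{2}\,n
\end{equation}
are negative. Put $s=n(\omega^2-\epsilon)/2$.

\begin{prop}\label{Prop:ss}
There is a spectral sequence of graded vector spaces with
\[
E_2^{a,b}=H^a\big(F_n^b\cube D\big),\qquad d_r:E_r^{a,b}\to E_r^{a+r,\,b-r+1},
\]
whose differentials preserve the quantum grading, and such that
\[
\Kh^{i,*}(K_n)\cong\bigoplus_{a+b+s=i}q^{3s}E_\infty^{a,b}.
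\]
\end{prop}

\begin{proof}
View the Khovanov complex of $D_n$ as a double complex, with one differential coming from the crossings inside the box and the other from the crossings of $D$. Fixing a state $v$ of $D$ leaves the complex of the diagram $D_v$ with $n$ twists inserted, which represents $\phi_n(D_v)$. Taking homology inside the box first thus gives $\bigoplus_v\Kh(\phi_n(D_v))$. The saddles of $D$ lie outside the box, so they induce the maps that $F_n$ assigns to them. Up to an overall shift, the $E_1$ page is therefore $F_n\cube D$.

The shift comes from the different orientations used inside the box. In the checkerboard orientation of any $D_v$, the $\eta$ strands alternate in direction. By \eqref{Eq:negative} with $\epsilon$ in place of $\omega$, the box then has $n(\eta^2-\epsilon)/2$ negative crossings. With the orientation of $K$ it has $s$ fewer. By \eqref{Eq:gradings}, counting $s$ negative crossings as positive raises $(i,j)$ by $(s,3s)$.
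\end{proof}

\subsection{A minimal model for $\cube D$}\label{Subsection:minimal}

The resolutions of $D$ may have more than $\kappa$ essential circles. We now cancel all such terms, in a way that does not depend on $n$.

Let $\overline\B$ be the idempotent completion of $\B$. Every additive functor from $\B$ to graded vector spaces extends to $\overline\B$. By Lemma~\ref{Lemma:span} the morphism spaces are finite dimensional, so $\overline\B$ is a Krull--Schmidt category. In particular, every endomorphism of an indecomposable object is invertible or nilpotent.

\begin{lemm}\label{Lemma:Z}
For each $k$ there is an indecomposable object $Z_k$ of $\overline\B$ such that $O_k\cong Z_k\oplus Y_k$, where $Y_k$ is a direct sum of shifts of objects $Z_l$ with $l<k$.
\end{lemm}

\begin{proof}
We use induction on $k$. Decompose $O_k$ into indecomposables, with corresponding idempotents $e_1,\dots,e_u$. By \eqref{Eq:poly} we have $e_t=\lambda_t\,\mathrm{id}+e_t'$, where $\lambda_t\in\F$ and $e_t'$ factors through a direct sum of shifts of smaller $O_l$. By \eqref{Eq:W}, $\lambda_t=W_k(e_t)$. The $\lambda_t$ are therefore orthogonal idempotents of $\F$ with sum $1$, so exactly one of them is nonzero. Let $Z_k$ be the corresponding summand.

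The identity of each remaining summand factors through a direct sum of shifts of smaller $O_l$, so it is a summand of that direct sum. By induction and the Krull--Schmidt property, it is a shift of some $Z_l$ with $l<k$.
\end{proof}

A morphism $f$ between shifts of $Z_k$ extends by zero to a morphism between shifts of $O_k$. Choose an expression \eqref{Eq:poly} for this extension and call the polynomial $P_f$. Suppose that $G$ is an additive functor, commuting with shifts, that vanishes on $O_l$ for all $l<k$. Then it kills both $Y_k$ and the term $f'$, so
\begin{equation}\label{Eq:G}
G(Z_k)=G(O_k),\qquad G(f)=G\big(P_f(X_1,\dots,X_k)\big).
\end{equation}

\begin{prop}\label{Prop:minimal}
The complex $\cube D$ is homotopy equivalent to a complex $M$ over $\overline\B$ with the following properties.
\begin{enumerate}
\item $M^a=0$ unless $-N_-\leq a\leq N_+$.
\item Each $M^a$ is a direct sum of shifts of objects $Z_k$ with $k\leq\kappa$, and a shift of $Z_\kappa$ occurs in $M$.
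\item The multiplicity of $q^mZ_\kappa$ in $M^a$ is $\dim\AKh^{a,\,m-\kappa,\,-\kappa}(K)$.
\item If $f$ is a component of the differential between two shifts of $Z_\kappa$, then $P_f$ has zero constant term.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{Lemma:span} and~\ref{Lemma:Z}, each term of $\cube D$ is a direct sum of shifts of the $Z_k$. Whenever a component of the differential between two such summands is an isomorphism, cancel the pair by Gaussian elimination \cite{BN07}. This process stops at a complex $M$ that satisfies (1) and has no invertible component.

Let $\ell$ be the largest index for which a shift of $Z_\ell$ occurs in $M$. Let $f:q^mZ_\ell\to q^{m'}Z_\ell$ be a component of the differential. By \eqref{Eq:W} and \eqref{Eq:G}, $W_{\pm\ell}(f)$ is the constant term of $P_f$. If this were nonzero, then $m=m'$ and $f$ would not be nilpotent, so $f$ would be invertible. Hence the constant term is zero.

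It follows that $W_{\pm\ell}(M)$ has zero differential. It has one generator, in quantum grading $m\pm\ell$, for each summand $q^mZ_\ell$. Also $W_k(M)=0$ for $|k|>\ell$. Since $W_k(M)$ computes $\AKh^{*,*,k}(K)$, we conclude that $\ell=\kappa$ and that (2), (3) and (4) hold.
\end{proof}

By (3), $i_0$ is the least $a$ for which $M^a$ contains a shift of $Z_\kappa$. Additive functors preserve homotopy equivalences, so in Proposition~\ref{Prop:ss} we have
\begin{equation}\label{Eq:E2}
E_2^{a,b}\cong H^a\big(F_n^b(M)\big).
\end{equation}

\section{Stabilization of extremal Khovanov homology}\label{Section:stabilization}

\subsection{The effect of twisting on $O_k$}

Put $t_k=n(k^2-\epsilon)/2$. For $k\geq2$, let $B_k\subset A^{\otimes k}$ be the intersection of the kernels of the $k-1$ maps that multiply two adjacent tensor factors. This space does not depend on $n$. It contains the element
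\[
\zeta=X\otimes\cdots\otimes X
\]
of degree $-k$, which is Plamenevskaya's cycle \cite{Pla}.

\begin{lemm}\label{Lemma:torus}
We have $F_n^b(O_k)=0$ for $b<-t_k$. If $k\geq2$, then
\[
F_n^{-t_k}(O_k)\cong q^{\,nk(k-1)-3t_k}B_k,
\]
and $X_r$ acts on this space as multiplication by $X$ in the $r$-th factor.
\end{lemm}

\begin{proof}
The link $\phi_n(O_k)$ is the closure of $n$ full twists on $k$ alternately oriented strands. Its standard diagram has $nk(k-1)$ crossings, and $t_k$ of them are negative. So its Khovanov complex starts in degree $-t_k$.

The chain group in that degree comes from the all-$0$ state. This state is the braid-like resolution, which consists of $k$ concentric circles. By \eqref{Eq:gradings} the chain group is $q^{nk(k-1)-3t_k}A^{\otimes k}$. Each edge leaving the state merges two adjacent circles. Since $n\geq1$, every adjacent pair occurs, so the kernel of the differential is $B_k$. A dot on the $r$-th component acts on the $r$-th circle.
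\end{proof}

\subsection{The bottom row}

By Proposition~\ref{Prop:kappa}, $\kappa\geq2$. The integers $t_k$ increase with $k$, and
\begin{equation}\label{Eq:gap}
t_\kappa-t_{\kappa-2}=2n(\kappa-1)\geq2n.
\end{equation}
Thus the terms with $\kappa$ circles move away from all the others as $n$ grows. We first compute the row $b=-t_\kappa$, to which only those terms contribute.

Let $C$ be the following complex of graded vector spaces. It has a summand $q^mB_\kappa$ in degree $a$ for each summand $q^mZ_\kappa$ of $M^a$. For each component $f$ of the differential of $M$ between two such summands, the corresponding component in $C$ is multiplication by $P_f$. We have $C^a=0$ for $a<i_0$. Define
\[
H=\ker\big(C^{i_0}\to C^{i_0+1}\big).
\]
Nothing in this definition involves $n$.

\begin{lemm}\label{Lemma:row}
We have $E_2^{a,b}=0$ for $b<-t_\kappa$, and $E_2^{a,-t_\kappa}=0$ for $a<i_0$. Furthermore,
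\[
E_2^{i_0,-t_\kappa}\cong q^{\,n\kappa(\kappa-1)-3t_\kappa}H,
\]
and $H^j\neq0$ whenever $\AKh^{i_0,j,-\kappa}(K)\neq0$.
\end{lemm}

\begin{proof}
Each $Z_k$ is a summand of $O_k$, and only indices $k\leq\kappa$ occur in $M$. The first claim therefore follows from \eqref{Eq:E2} and Lemma~\ref{Lemma:torus}.

The functor $F_n^{-t_\kappa}$ vanishes on $O_l$ for $l<\kappa$. By \eqref{Eq:G} and Lemma~\ref{Lemma:torus},
\[
F_n^{-t_\kappa}(M)\cong q^{\,n\kappa(\kappa-1)-3t_\kappa}C.
\]
This gives the next two claims.

Finally, suppose that $\AKh^{i_0,j,-\kappa}(K)\neq0$. By Proposition~\ref{Prop:minimal}(3), $C^{i_0}$ has a summand $q^{j+\kappa}B_\kappa$, in which $\zeta$ has degree $j$. Every $X_r$ annihilates $\zeta$, and by Proposition~\ref{Prop:minimal}(4) the polynomials $P_f$ have no constant term. Hence $\zeta\in H^j$.
\end{proof}

\subsection{Proof of Theorem~\ref{Theorem:extremal}}

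\begin{proof}
Let $n>N/2$. We claim that
\begin{equation}\label{Eq:corner}
E_2^{a,b}\neq0\ \Longrightarrow\ a+b\geq i_0-t_\kappa,\ \text{ with equality only at } (a,b)=(i_0,-t_\kappa).
\end{equation}
If $E_2^{a,b}\neq0$, then $M^a$ contains a shift of some $Z_k$ with $F_n^b(Z_k)\neq0$.

If $k=\kappa$, then $a\geq i_0$ and $b\geq-t_\kappa$, as required. If $k\leq\kappa-2$, then $b\geq-t_{\kappa-2}$. Using \eqref{Eq:gap} and Proposition~\ref{Prop:minimal}(1), we get
\[
a+b\ \geq\ -N_--t_\kappa+2n\ >\ N_+-t_\kappa\ \geq\ i_0-t_\kappa.
\]
This proves \eqref{Eq:corner}.

Every differential raises $a+b$ by one, so by \eqref{Eq:corner} none arrives at $(i_0,-t_\kappa)$. For $r\geq2$, a differential $d_r$ leaving this position lands in a row $b<-t_\kappa$, which is zero by Lemma~\ref{Lemma:row}. Hence $E_\infty^{i_0,-t_\kappa}=E_2^{i_0,-t_\kappa}$.

Since $s-t_\kappa=\alpha n$, Proposition~\ref{Prop:ss} shows that $\Kh(K_n)$ vanishes in homological degrees below $i_0+\alpha n$. In that degree it is isomorphic to
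\[
q^{\,3s-3t_\kappa+n\kappa(\kappa-1)}H=q^{\beta n}H.
\]
The last statement of the theorem is part of Lemma~\ref{Lemma:row}.
\end{proof}

\begin{exem}
Let $K$ be the closure of the $2$-braid $\sigma_1$, so that $K_n=T_{2,2n+1}$. Here $\omega=\kappa=2$, so $(\alpha,\beta)=(0,2)$. The group $\AKh^{*,*,-2}(K)$ is one dimensional and sits at $(i,j)=(0,-1)$. The theorem gives $\Kh^{0,2n-1}(T_{2,2n+1})\neq0$, in agreement with the known homology of these knots.
\end{exem}

\section{Growth of the crossing number}\label{Section:crossing}

\subsection{Gradings in an arbitrary diagram}

The next lemma is a well-known consequence of the spanning tree model of Khovanov homology \cite{Weh,CK}. We include a direct proof.

\begin{lemm}\label{Lemma:diagram}
Let $E$ be a connected diagram of an oriented link $L$, with $e_+$ positive and $e_-$ negative crossings. If $\Kh^{i,j}(L)\neq0$, then
\[
e_-\geq-i,\qquad e_+\geq j-2i-1.
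\]
\end{lemm}

\begin{proof}
The first inequality is clear from \eqref{Eq:gradings}. For the second, put $\delta=j-2i-e_+$. On generators $\delta=\deg y-|v|$, so $\delta$ does not depend on the orientation. We show that $\delta\leq1$ on homology, by induction on the number of crossings. This is true for a single circle.

Otherwise, choose a crossing, and let $E_0$ and $E_1$ be its two resolutions. Suppose that both are connected. The complex of $E$ is the cone of a map from the complex of $E_0$ to that of $E_1$, where $\delta$ is unchanged on the first and lowered by one on the second. The claim follows from the long exact sequence.

If one resolution is disconnected, the crossing is nugatory. Turning over one side of it gives a connected diagram of $L$ with fewer crossings and at most $e_+$ positive ones. The inequality $j-2i-1\leq e_+$ then follows by induction.
\end{proof}

We also need a crude estimate for the position of the extremal class before twisting.

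\begin{lemm}\label{Lemma:constants}
If $\AKh^{i,j,*}(K)\neq0$, then
\[
i\leq N,\qquad j-2i\geq-2N-1,\qquad j-3i\geq-2N-1.
\]
\end{lemm}

\begin{proof}
We check the inequalities on generators. Since $D$ is connected, each resolution has at most $N+1$ circles, so $\deg y\geq-N-1$. Also $|v|\leq N$. By \eqref{Eq:gradings},
\[
i\leq N,\qquad j-2i=\deg y-|v|+N_+,\qquad j-3i=\deg y-2|v|+N,
\]
and the bounds follow.
\end{proof}

\subsection{Proofs of Theorems~\ref{Theorem:linear}, \ref{Theorem:conjecture} and~\ref{Theorem:signed}}

Choose $j_0$ with $\AKh^{i_0,j_0,-\kappa}(K)\neq0$, and let $n>N/2$. By Theorem~\ref{Theorem:extremal}, $\Kh(K_n)$ is nonzero in bigrading $(i_0+\alpha n,\ j_0+\beta n)$. Every diagram of a knot is connected. By Lemma~\ref{Lemma:diagram}, every diagram of $K_n$ therefore satisfies
\begin{equation}\label{Eq:final}
e_-\geq-\alpha n-i_0,\qquad e_+\geq(\beta-2\alpha)n+j_0-2i_0-1.
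\end{equation}

\begin{proof}[Proof of Theorem~\ref{Theorem:signed}]
By \eqref{Eq:slopes},
\[
-\alpha=\frac{\kappa^2-\omega^2}{2},\qquad \beta-2\alpha=\frac{\kappa^2+\omega^2}{2}-\kappa.
\]
The two bounds follow from \eqref{Eq:final} and Lemma~\ref{Lemma:constants}. By \eqref{Eq:negative}, the diagram $D_n$ has $\frac{\eta^2-\omega^2}{2}n+N_-$ negative crossings and $\big(\frac{\eta^2+\omega^2}{2}-\eta\big)n+N_+$ positive crossings. This proves sharpness when $\kappa=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:conjecture}]
Add the two inequalities in \eqref{Eq:final} and apply Lemma~\ref{Lemma:constants}. For $n>N/2$ this gives
\[
\cro(K_n)\ \geq\ (\beta-3\alpha)n+j_0-3i_0-1\ \geq\ \kappa(\kappa-1)n-2N-2.
\]
For $n<-N/2$, apply this to $\overline K$, which has the same $\kappa$ and $N$.

The diagram $D_n$ has $\eta(\eta-1)|n|+N$ crossings. So $\cro(K_n)=\eta(\eta-1)|n|+O(1)$ when $\kappa=\eta$. The three listed cases were treated in Proposition~\ref{Prop:kappa}.
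\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:linear}]
The upper bound is given by $D_n$. The lower bound follows from Theorem~\ref{Theorem:conjecture}, since $\kappa\geq\theta\geq2$ by Proposition~\ref{Prop:kappa}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Coro}]
If the family is coherent, then $D_n$ has $N_-$ negative crossings for every $n\geq0$. If it is not, then $\eta\geq\omega+2$, so $\kappa\geq\omega+2$ by Proposition~\ref{Prop:kappa}. Theorem~\ref{Theorem:signed} then gives $\cro_-(K_n)\geq(2\omega+2)n-N$ for $n>N/2$. This proves (1).

For (2), consider the least value of $j-3i$ on the part of $\Kh(K_n)$ of lowest homological degree. By Theorem~\ref{Theorem:extremal}, for $n>N/2$ it equals $\kappa(\kappa-1)n$ plus a constant, and so it determines $n$. The case $n<-N/2$ follows by mirroring.
\end{proof}

\begin{exem}
The Mazur pattern $Q$ has $\omega=1$ and $\eta=3$. Case (2) of Theorem~\ref{Theorem:conjecture} and Theorem~\ref{Theorem:signed} give, as $n\to+\infty$,
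\[
\cro(Q_n)=6n+O(1),\qquad \cro_-(Q_n)=4n+O(1),\qquad \cro_+(Q_n)=2n+O(1).
\]
The Seifert genus accounts for only two of the six crossings per twist.
\end{exem}

\end{document}
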